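\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\AUT}{\mathcal{A}ut\,}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\coker}{\operatorname{coker}}
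\newcommand{\id}{\operatorname{id}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\al}[1]{\alpha_{[#1]}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Automorphisms of toric stacks via infinitesimal roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noohi proved that, over any base, the automorphism stack of a weighted
projective stack is modelled by a crossed module of equivariant automorphisms
of its standard atlas. We give a necessary and sufficient condition for the
corresponding statement to hold for a toric stack $\X$ without torus factors.
The base is arbitrary, and $\X$ need not be smooth, separated or
Deligne--Mumford. When $\X$ has only constant functions we compute its
automorphism stack, whether or not the condition holds. In particular we
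determine the automorphism group scheme of every complete toric variety over
$\bbZ$. In general it is neither flat nor reduced.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the group stack $\AUT\X$ of self-equivalences of a toric
stack $\X$. The starting point is a theorem of Noohi \cite[Theorem 1.1]{No},
first obtained over $\bbC$ in \cite{BN}. It says that, over any base,
$\AUT\PP(n_0,\dots,n_r)$ is the group stack associated to the crossed module
$[\Gm\to G_{n_0,\dots,n_r}]$, where $G_{n_0,\dots,n_r}$ is the group of
$\Gm$-equivariant automorphisms of $\bbA^{r+1}-\{0\}$.

The Cox construction attaches a similar crossed module $[D\to G]$ to every
toric stack without torus factors. Here $D$ is the diagonalizable group dual
to the divisor class group, and $G$ consists of graded automorphisms of the
Cox ring. Writing $\G=[G/D]$, we get a morphism of group stacks
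$$\Phi\colon\G\to\AUT\X .$$
One would like to know when $\Phi$ is an equivalence, and what it misses when
it is not.

For varieties the subject begins with Demazure \cite{De}, who treated smooth
complete toric schemes over $\bbZ$. Automorphism groups of singular toric
varieties were described by Cox \cite{Cox} (complete and simplicial, over
$\bbC$), in \cite{BG} (projective, points over a field) and in \cite{MSS}
(complete, characteristic zero); see \cite{AHHL} for Mori dream spaces.
Jiang \cite{Ji} treats the 2-group of automorphisms of a smooth toric
Deligne--Mumford stack over $\bbC$. Liendo and Lucchini Arteche \cite{LL}
study the automorphism group scheme of a complete toric variety over a field,
and leave open its description over $\bbZ$. Their Theorem 2(ii), in the
arXiv version, asserts that this group scheme is always smooth. In
characteristic $p$ this needs a correction, because distinct ray generators
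can be congruent modulo $p$. Indeed, Martin and Stadlmayr
\cite[Remark 1.3]{MS} exhibit an extra vector field on the quadric cone in
characteristic $2$. Their paper also recalls the local results of Wahl and
Hirokado on such vector fields.

Our method has two steps:
\begin{quote}
1) lifting an automorphism to the Cox ring modulo nilpotents;\\
2) factoring the remaining infinitesimal automorphism along the rays of the
character lattice, and computing each factor.
\end{quote}

\medskip
\noindent{\em Organization of the paper}
\medskip

Section \ref{S:Review} reviews toric stacks. The two steps are carried out in
$\S$\ref{S:Cox} and $\S$\ref{S:Inf}, and are combined in
$\S$\ref{S:Structure} to prove the three theorems below.

Let $\X=[X/A]$. Here $X$ is the toric scheme of a fan $\Sigma$ in a lattice
$L$, whose primitive ray generators $v_1,\dots,v_n$ span $L_{\mathbb Q}$, and
$A$ is a diagonalizable group acting through the torus of $X$. Let
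$K\subseteq A$ be the generic stabilizer, and let $M\subseteq L^\vee$ be the
lattice of $A$-invariant characters. For $m\in M$ put
$$V(m)=\{i:\pa{m}{v_i}<0\}.$$
We regard $V(m)$ as a graph in which $i$ and $j$ are {\em adjacent} if $v_i$
and $v_j$ lie in a common cone. Let $\EE$ be the set of primitive elements of
$M$ with $|V(m)|\geq2$. For $m\in\EE$, put $d(m)=1$ if $\pa{m}{v_i}\leq-2$ for
some $i$. Otherwise let $d(m)\geq0$ be the greatest common divisor of the
integers
\begin{equation}\label{E:d}
\pa{u}{v_i-v_j},\qquad i,j\in V(m),\qquad
u\in\begin{cases}L^\vee&\text{if $i,j$ are adjacent,}\\ M&\text{otherwise.}\end{cases}
\end{equation}
Finally, define a subgroup $\al{d}$ of $\Ga$ by
$$\al{d}(R)=\{t\in R\text{ nilpotent}:(1+tz)^d=1\text{ in }R[z]\}.$$

In Definition \ref{D:U} we attach to every $m\in\EE$ an explicit sheaf $U_m$
of infinitesimal automorphisms of $\X$. It equals $\al{d(m)}$ if $V(m)$ is
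connected, and also over any base on which $K$ is \'etale.

\begin{thm}\label{T:main}
Suppose that $H^0(\X,\OO)=\bbZ$. For any total order on $\EE$, composition of
automorphisms is an equivalence of stacks over $\bbZ$
$$\G\times{\prod_{m\in\EE}}'\,U_m\longrightarrow\AUT\X .$$
The prime means that, over an affine scheme, almost all components are trivial.
\end{thm}

This is a decomposition of the underlying stack; the factors need not commute.
The next theorem gives the exact range in which Noohi's description holds.

\begin{thm}\label{T:criterion}
Let $S$ be a nonempty scheme. Then $\Phi$ is an equivalence over $S$ if and
only if one of the following holds:
\begin{itemize}
\item[($a$)] $D$ is finite, of order invertible on $S$;
\item[($b$)] $H^0(\X,\OO)=\bbZ$, the integer $d(m)$ is invertible on $S$ for
every $m\in\EE$, and either $K_S$ is \'etale or $V(m)$ is connected for every
$m\in\EE$.
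\end{itemize}
\end{thm}

Call $\X$ {\em complete} if $X_\bbC$ has a good quotient by $A_\bbC$ which is
a complete variety. This covers all proper toric stacks, and also toric GIT
quotient stacks with projective quotient, strictly semistable points being
allowed.

\begin{thm}\label{T:complete}
If $\X$ is complete, then $\AUT\X$ is the group stack associated to a crossed
module in schemes over $\bbZ$. Its reduction is $\G$, which is smooth over
$\bbZ$, and
$$\AUT\X\cong\G\times\prod_m\al{d(m)}$$
as stacks. The product is over the finitely many $m\in M$ such that
$\pa{m}{v_i}\geq-1$ for all $i$, with equality at least twice. The integer
$d(m)$ is positive, and is the greatest common divisor of the multiplicities
of the two-dimensional cones of $\Sigma$ with both rays in $V(m)$. In
particular, if $X$ is smooth in codimension two, then $\Phi$ is an equivalence
over every base.
\end{thm}

Noohi's theorem is the case $X=\bbA^{r+1}-\{0\}$, $A=\Gm$ of the last
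assertion. Section \ref{S:Examples} contains further examples, among them all
weighted projective {\em spaces}. In $\S$\ref{S:Actions} we extend the lifting
theorem \cite[Theorem 1.2]{No}. One case is left incomplete: if $\X$ has
nonconstant functions and $D$ is not \'etale, we show that $\Phi$ is not an
equivalence, but we do not compute $\AUT\X$.

\tableofcontents

\section{Notation and terminology}

Sheaves, stacks and torsors are taken in the fppf topology, and we evaluate
them on affine schemes $\Spec R$. ``Locally'' means fppf locally on $\Spec R$.
For group stacks and crossed modules we refer to \cite[$\S\S$3--5]{No}; our
crossed modules have left actions.

For a finitely generated abelian group $\Lambda$ we write
$\bD(\Lambda)=\Spec\bbZ[\Lambda]$. This group is \'etale over a nonempty
scheme $S$ if and only if $\Lambda$ is finite of order invertible on $S$.
Equivalently, $\Hom(\Lambda,k)=0$ for all residue fields $k$ of $S$.

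We write $W(R)$ for the multiplicative group $1+z\Nil(R)[z]$. It is uniquely
divisible by any integer invertible in $R$.

The group $\al{0}$ is the formal additive group. For $d\geq1$,
$$\al{d}=\Spec\bbZ[t]\big/\big(\tbinom{d}{1}t,\tbinom{d}{2}t^2,\dots,t^d\big),$$
and its fiber in characteristic $p$ is $\alpha_{p^e}$, where $p^e$ is the
largest power of $p$ dividing $d$. For every $d\geq 0$, the group $\al{d}$ is
trivial over $S$ if and only if $d$ is invertible on $S$.

\section{Review of toric stacks and the Cox construction}\label{S:Review}

\subsection{Toric stacks}\label{SS:toric}
Let $\Sigma$ be a finite fan in $L$ with rays $\rho_1,\dots,\rho_n$. We write
$i\in\sigma$ for $v_i\in\sigma$. The scheme $X$ is covered by the charts
$X_\sigma=\Spec\bbZ[\sigma^\vee\cap L^\vee]$. The group $A=\bD(\Lambda)$ acts
by means of a homomorphism $w\colon L^\vee\to\Lambda$, so that $M=\ker w$ and
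$K=\bD(\coker w)$. The stacks $\X=[X/A]$ are the (not necessarily strict)
toric stacks of \cite{GS}, taken over $\bbZ$.

As is usual for the Cox construction, we assume that the $v_i$ span
$L_{\mathbb Q}$. Every toric stack without nonconstant units has such a
presentation. Indeed, if $X=X_0\times T_1$ with $T_1$ the torus factor, then
$A\to T_1$ is surjective, and $\X=[X_0/\ker(A\to T_1)]$.

We will also need a presentation with a smooth group. Choose a lattice
$\tilde\Lambda$ surjecting onto $\Lambda$, and put
$\tilde L^\vee=L^\vee\times_\Lambda\tilde\Lambda$. We again denote the
projection $\tilde L^\vee\to\tilde\Lambda$ by $w$; its kernel is $M$. Then
$\tilde A=\bD(\tilde\Lambda)$ is a torus, $\tilde X=X\times^A\tilde A$ is the
toric scheme of the fan $\Sigma$ in $\tilde L\supseteq L$, and
$\X=[\tilde X/\tilde A]$. The scheme $\tilde X$ is the product of $X$ with a
torus.

\subsection{The Cox construction}\label{SS:cox}
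We follow \cite{Cox} and \cite[Chapter 5]{CLS}. Embed $L^\vee$ in $\bbZ^n$ by
$u\mapsto(\pa{u}{v_i})_i$. Let $\Gamma$ be the pushout of
$\bbZ^n\leftarrow L^\vee\to\Lambda$, and put $D=\bD(\Gamma)$. Then
$\Lambda\subseteq\Gamma$, and the natural map $\deg\colon\bbZ^n\to\Gamma$
satisfies $\deg^{-1}(\Lambda)=L^\vee$ and $\ker(\deg)=M$. It grades the Cox
ring $C=\bbZ[x_1,\dots,x_n]$. We have $C_0=H^0(\X,\OO)$. Thus $C_0=\bbZ$ if
and only if $V(m)\neq\emptyset$ for all $m\neq0$.

Put
$$Z_\sigma=\Spec C[x_i^{-1}:i\notin\sigma],\qquad Z=\bigcup_\sigma Z_\sigma,
\qquad\Pi=\bigcap_\sigma\big(\Lambda+\langle\deg x_i:i\notin\sigma\rangle\big).$$
The group $\Pi$ is the preimage of the group of Cartier classes in
$\operatorname{Cl}(X)=\Gamma/\Lambda$. The scheme $X$ is the good quotient of
$Z$ by $\bD(\Gamma/\Lambda)$, and the preimage of $X_\sigma$ is $Z_\sigma$.

Let $X'$ be the good quotient of $Z$ by $Q=\bD(\Gamma/\Pi)$, and let
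$A'=\bD(\Pi)$. On each chart of $X'$ there are homogeneous units in all
degrees of $\Pi/\Lambda$. So $X'\to X$ is a $\bD(\Pi/\Lambda)$-torsor, and
$\X=[X'/A']$. This is again a presentation as in $\S$\ref{SS:toric}, with
character lattice $\deg^{-1}(\Pi)$. It has the same $C$, $\Gamma$, $\Pi$, $Z$
and the same graphs $V(m)$. All these quotients commute with base change.

Let $Y\subseteq Z$ be the union of the $Z_\sigma$ with $\sigma$ regular. For
such $\sigma$ the map $Z_\sigma\to X_\sigma$ is a torsor. Hence $\Y=[Y/D]$ is
an open substack of $\X$. Its preimage under the affine morphism
$\pi\colon Z\to\X$ is $Y$.

\begin{lem}\label{L:Hartogs}
Let $R$ be any ring.
\begin{itemize}
\item[($i$)] Every automorphism of $\X_R$ preserves $\Y_R$.
\item[($ii$)] We have $H^0(Y_R,\OO)=H^0(Z_R,\OO)=C_R$ and
$\pi_*\OO_{Z_R}=(\pi|_Y)_*\OO_{Y_R}$.
\item[($iii$)] A 2-morphism between the restrictions to $\Y_R$ of two
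automorphisms of $\X_R$ extends uniquely to $\X_R$.
\end{itemize}
\end{lem}

\begin{proof}
The atlas $\tilde X$ shows that $\Y_R$ is the smooth locus of $\X_R$ over $R$,
which gives ($i$). Regularity of a Laurent polynomial on $\bbA^n_R$,
$Z_{\sigma,R}$ or $X_{\sigma,R}$ is tested one monomial and one ray at a time,
and rays are regular cones. This gives ($ii$). It also shows that $\OO_{\X_R}$
is the direct image of $\OO_{\Y_R}$. Since $\X$ has affine diagonal, ($iii$)
follows.
\end{proof}

\section{The Cox 2-group}\label{S:Cox}

In this section we define $\Phi$ and carry out the first step of the method.

\begin{defn}
Let $G(R)$ be the group of pairs $(g,\theta)$, where $\theta$ is an
automorphism of the group $D_R$ whose dual preserves $\Pi$, and $g$ is an
automorphism of $Z_R$ with $g(\delta y)=\theta(\delta)g(y)$ for $\delta\in D$.
The homomorphism $\partial\colon D\to G$, $\delta\mapsto(\delta,\id)$, and the
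action of $G$ on $D$ through $\theta$ form the {\em Cox crossed module}. The
associated group stack is $\G$.
\end{defn}

A pair $(g,\theta)$ induces compatible automorphisms of $X'$ and $A'$, hence
an automorphism of $\X$. An element of $D$ induces a 2-morphism through its
image in $A'$. This defines $\Phi$, as in \cite[Proposition 6.1]{No}. We often
write $g$ for $(g,\theta)$.

\begin{lem}\label{L:formal}
If $J\subset R$ is a nilpotent ideal, then $G(R)\to G(R/J)$ is surjective.
\end{lem}

\begin{proof}
The automorphism $\theta$ is locally constant, so it lifts. By Lemma
\ref{L:Hartogs}, $g$ is an automorphism of $C_{R/J}$. Lift the images of the
$x_i$ to homogeneous polynomials. The resulting endomorphism of $C_R$ is
invertible because it is so modulo $J$. It preserves $Z_R$ because this is a
topological condition.
\end{proof}

\begin{prop}\label{P:ff}
The morphism $\Phi$ is fully faithful over $S$ if and only if $C_0=\bbZ$ or
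$D_S$ is \'etale.
\end{prop}

\begin{proof}
By Lemma \ref{L:Hartogs}, a 2-morphism from $\Phi(g,\theta)$ to
$\Phi(g',\theta')$ is a map $a\colon Y_R\to D$ with
$$g'(y)=a(y)g(y),\qquad a(\delta y)\theta(\delta)=\theta'(\delta)a(y).$$
The map $a$ and the second identity extend to $\bbA^n_R$. Evaluating at the
origin gives $\theta=\theta'$, so $a\in D(C_0\otimes R)$. The 2-morphisms
coming from $\G$ are those with $a\in D(R)$. These are all of them if
$C_0=\bbZ$. The same holds if $D_R$ is \'etale, since $\bbA^n_R$ has connected
fibers.

In the remaining case there are a nonconstant monomial $\chi^m\in C_0$, a
residue field $k$ of $S$, and a nonzero homomorphism $\xi\colon\Gamma\to k$.
Over the dual numbers $k[\epsilon]$, put
$a(\gamma)=1+\epsilon\xi(\gamma)\chi^m$ and $g(y)=a(y)y$. Then
$g\in G(k[\epsilon])$, and $a$ is a 2-morphism $\id\Rightarrow\Phi(g)$ which
does not come from $\G$.
\end{proof}

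\begin{lem}\label{L:torsor}
Let $f$ be an automorphism of $\X_R$. Suppose that $f^*Y_R\cong\theta_*Y_R$ as
$D$-torsors on $\Y_R$, for some automorphism $\theta$ of $D_R$. Then
$f\cong\Phi(g,\theta)$ for some $(g,\theta)\in G(R)$.
\end{lem}

\begin{proof}
The hypothesis gives a $\theta$-equivariant automorphism $g$ of $Y_R$ over
$f$. Since $\pi$ is affine, Lemma \ref{L:Hartogs}($ii$) extends $g$ to an
automorphism of $Z_R$ over $f$. Thus $f^*$ permutes the weight summands of
$\pi_*\OO_{Z_R}$ according to $\theta$. The summand of weight $\gamma$ pulls
back to the divisorial sheaf on $X$ of class $\gamma\bmod\Lambda$. On any
geometric fiber it is invertible if and only if $\gamma\in\Pi$. So $\Pi$ is
preserved, and $(g,\theta)\in G(R)$. Now $f\cong\Phi(g,\theta)$ on $\Y_R$,
hence on $\X_R$.
\end{proof}

\begin{prop}\label{P:etale}
If $D_S$ is \'etale, then $\Phi$ is an equivalence over $S$.
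\end{prop}

\begin{proof}
By Proposition \ref{P:ff}, it suffices to lift an automorphism $f$ of $\X_R$
locally. Let $T\to Y_R$ be the pullback of the torsor $f^*Y_R$. It is trivial
on geometric fibers by Kummer theory, since these fibers of $Y$ have trivial
Picard group and only constant units. Locally, $T$ has a section over the
point $(1,\dots,1)$. As $T$ is smooth over $R$, the union of the connected
components of the fibers which meet this section is open
\cite[15.6.5]{EGA}. It maps isomorphically to $Y_R$, because the map is
\'etale and is an isomorphism on fibers. So $T$ is trivial.

Therefore $f^*Y_R$ is given by a cocycle $D\times Y_R\to D$. The cocycle is
constant along $Y_R$, so it is an endomorphism $\theta$ of $D_R$, and
$f^*Y_R\cong\theta_*Y_R$. The geometric fibers of $f^*Y_R$ over $R$ are
connected, so $\theta$ is surjective, hence bijective. Apply Lemma
\ref{L:torsor}.
\end{proof}

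The next lemma replaces \cite[Proposition 6.4]{No}. Cohomology and base change
is not available here, since $\Y$ need not be proper and $H^1(\Y,\OO)$ need not
vanish.

\begin{lem}\label{L:Pic}
Suppose that $C_0=\bbZ$ and that $R$ is reduced and Noetherian. Then every
line bundle $\LL$ on $\Y_R$ is, Zariski locally on $\Spec R$, isomorphic to
$\OO(\gamma)$ for a unique $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
First let $R$ be a field or a discrete valuation ring. Then $\Pic Y_R=0$, so
$N=H^0(Y_R,\LL)$ is a $\Gamma$-graded $C_R$-module which is free of rank one.
Let $\mathfrak a=(x_1,\dots,x_n)$, and lift a generator of $N/\mathfrak aN$ to
a homogeneous element $s$. The annihilator $\mathfrak b$ of $N/C_Rs$ is
homogeneous, and $\mathfrak a+\mathfrak b=C_R$ by Nakayama's lemma. Since
$\mathfrak a_0=0$, we get $1\in\mathfrak b$. So $\LL\cong\OO(\gamma)$, and
$\gamma$ is determined by the degree of $N/\mathfrak aN$.

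For general $R$ we obtain a function $\gamma$ on the points of $\Spec R$.
Every specialization is realized by a discrete valuation ring, so $\gamma$ is
locally constant. After shrinking and twisting, we may assume that $\LL$ is
trivial on every fiber and is trivialized along the section $(1,\dots,1)$.

For an $R$-module $N$, consider evaluation along this section,
$$H^0(\Y_R,\LL\otimes_RN)\to N.$$
The source is left exact in $N$ and commutes with filtered colimits. The map
is bijective for residue fields. So it is injective for the modules
$R/\mathfrak p$, and then for all $N$ by d\'evissage.

Let $R'\supseteq R$ be the product of the residue fields at the minimal
primes. Let $s$ be the section of $\LL\otimes R'$ with value $1$. Its image in
$H^0(\Y_R,\LL\otimes R'/R)$ has value $0$, hence vanishes. So $s$ is a section
of $\LL$. On each fiber it is a nonzero constant, so it trivializes $\LL$.
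\end{proof}

\begin{prop}\label{P:reduced}
Suppose that $C_0=\bbZ$, and let $f$ be an automorphism of $\X_R$. Locally we
have $f\cong\Phi(g)\circ f_1$, where $g\in G(R)$ and $f_1$ is isomorphic to
the identity modulo a nilpotent ideal.
\end{prop}

\begin{proof}
Since $\X$ is of finite presentation, we may assume that $R$ is Noetherian.
Let $J$ be its nilradical. By Lemma \ref{L:Pic}, after shrinking we have
$f^*\OO(\gamma)\cong\OO(\vartheta\gamma)$ on $\Y_{R/J}$ for an endomorphism
$\vartheta$ of $\Gamma$. It is bijective because $f$ is invertible. Let
$\theta$ be its dual.

The difference of the torsors $f^*Y$ and $\theta_*Y$ on $\Y_{R/J}$ has trivial
associated line bundles. Write $D$ as a product of groups $\Gm$ and $\mu_e$.
By Kummer theory, this difference is the torsor of roots of finitely many
units of $H^0(\Y_{R/J},\OO)=R/J$. Lift these units to $R$ and adjoin their
roots. Over the resulting finite flat extension, the two torsors are
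isomorphic modulo $J$. Now apply Lemmas \ref{L:torsor} and \ref{L:formal}.
\end{proof}

\section{Infinitesimal automorphisms}\label{S:Inf}

Throughout this section we assume that $C_0=\bbZ$. We fix a ring $R$ and a
nilpotent ideal $J\subset R$.

\subsection{Ordered products}
Let $P$ be a lattice containing $M$. A homomorphism $\phi\colon P\to1+J[M]$
defines an automorphism of $\Spec R[P]$ by $\phi^*\chi^u=\phi(u)\chi^u$; note
that $\phi^*-1$ is nilpotent. These automorphisms form a group $\bE(P)$, with
$$(\phi\circ\psi)(u)=\psi^*(\phi(u))\,\psi(u).$$
Put $W_0=1+J$, and $W_m=1+\chi^mJ[\chi^m]$ for primitive $m\in M$. We say that
$\phi$ has {\em type} $m$ if it takes values in $W_m$. The elements of a given
type form a subgroup. Fix a total order on the set of types.

Part ($i$) of the next lemma is a factorization of the kind used by Kontsevich
and Soibelman \cite{KS}. Part ($ii$) lets us apply it to groups that are not
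formally smooth.

\begin{lem}\label{L:factor}
Let $\phi\in\bE(P)$.
\begin{itemize}
\item[($i$)] There is a unique way of writing $\phi$ as an ordered composite
of elements $\phi_m$ of type $m$, almost all of them trivial.
\item[($ii$)] If $\phi^*$ preserves $B=R[P^+]$ for a submonoid
$P^+\subseteq P$, then so does every $\phi_m^*$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on the least $k$ with $J^{k+1}=0$, the case $k=0$ being
trivial. Put $I=J^k$. An element of $\bE(P)$ that is trivial modulo $I$ has
the form $1+\eta$ with $\eta\in\Hom(P,I[M])$. Since $IJ=0$, composing $\phi$
with it on either side gives $\phi+\eta$. Moreover,
$$I[M]=I\oplus\bigoplus_{m\text{ primitive}}\chi^mI[\chi^m].$$
As $P$ is free, the factors of $\phi$ modulo $I$ lift to elements of the same
types. By the displayed decomposition, there is a unique way of correcting
the lifts so that their composite is $\phi$. This proves ($i$).

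For ($ii$), we know by induction that each $\phi_m^*$ preserves $B$ modulo
$I$. For any $\psi\in\bE(P)$ with this property, let
$o_\psi\colon B\to R[P]/B$ be the $R$-linear map induced by $\psi^*$. It kills
$JB$. For $b\in B$ we can write $\psi^*b=b+b_1+c$ with $b_1\in JB$ and
$c\in I[P]$. The element $c$ is fixed by all of $\bE(P)$. Applying a second
such automorphism $\psi'^*$, we find that
$$o_{\psi\circ\psi'}=o_\psi+o_{\psi'}.$$
Hence $\sum_mo_{\phi_m}=o_\phi=0$. Clearly $o_{\phi_0}=0$. For $m\neq0$ and
$u\in P^+$, the element $o_{\phi_m}(\chi^u)$ involves only exponents in
$u+\bbZ_{>0}m$. These sets are disjoint, so every $o_{\phi_m}$ vanishes.
\end{proof}

The formula in the following lemma is Demazure's formula for a root subgroup
\cite{De}.

\begin{lem}\label{L:ray}
Let $v\colon P\to\bbZ$ be a surjective homomorphism, let $B=R[\{u:v(u)\geq0\}]$,
and let $\phi\in\bE(P)$ have type $m\neq0$. If $v(m)\geq0$, then $\phi^*$
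preserves $B$. If $v(m)<0$, then $\phi^*$ preserves $B$ if and only if
$$\phi(u)=(1+t\chi^m)^{v(u)}$$
for some $t\in J$, with $t=0$ when $v(m)\leq-2$.
\end{lem}

\begin{proof}
The first case is clear. In the second, the condition is that the polynomial
$\phi(u)$ in $\chi^m$ has degree at most $v(u)/|v(m)|$ whenever $v(u)\geq0$.
Taking $v(u)=0$ and $v(u)=1$ forces the stated form, and this form satisfies
the condition.
\end{proof}

\subsection{The sheaves $U_m$}

\begin{defn}\label{D:U}
Let $m\in M$ be primitive. An element $\omega$ of $U_m(R)$ consists of a
nilpotent $t\in R$ and homomorphisms $a_{ij}\colon\Lambda\to W(R)$, for
$i,j\in V(m)$, such that:
\begin{itemize}
\item $t=0$ if $\pa{m}{v_i}\leq-2$ for some $i$;
\item $a_{ij}a_{jk}=a_{ik}$, and $a_{ij}=1$ if $i$ and $j$ are adjacent;
\item $a_{ij}(w(u))=(1+tz)^{\pa{u}{v_i-v_j}}$ for all $u\in L^\vee$.
\end{itemize}
\end{defn}

Such an element defines an automorphism $f_\omega$ of $\X_R$, as follows. Put
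$z=\chi^m$ and $\phi_i(u)=(1+tz)^{\pa{u}{v_i}}$. Note that $\phi_i=\phi_j$ if
$i$ and $j$ are adjacent. For a cone $\sigma$, let $i(\sigma)$ be the least
index of $V(m)$ lying in $\sigma$. If there is none, let $i(\sigma)$ be
$i_0=\min V(m)$. By Lemma \ref{L:ray}, applied to each ray of $\sigma$, the
element $\phi_{i(\sigma)}$ is an $A$-equivariant automorphism of
$X_{\sigma,R}$. The invariant $A$-valued function $a_{i(\sigma)i(\tau)}$ is
regular on $X_{\sigma\cap\tau,R}$. Indeed, it is trivial if $\sigma\cap\tau$
contains an index of $V(m)$, and otherwise $z$ is regular there. These
functions glue the $\phi_{i(\sigma)}$ to an automorphism $f_\omega$.

Nothing changes if we use the presentation $[\tilde X/\tilde A]$. The last
condition of the definition forces $a_{ij}$ to factor through $\Lambda$,
because $w$ maps $\ker(\tilde L^\vee\to L^\vee)$ onto
$\ker(\tilde\Lambda\to\Lambda)$.

\begin{prop}\label{P:U}
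Let $m\in\EE$. If $V(m)$ is connected or $K_S$ is \'etale, then
$\omega\mapsto t$ identifies $U_m$ with $\al{d(m)}$ over $S$. Otherwise $U_m$
is nontrivial over $S$.
\end{prop}

\begin{proof}
If $V(m)$ is connected, all $a_{ij}$ are trivial. It is then enough to impose
the last condition for adjacent pairs. This gives $\al{d(m)}$, since the other
integers in \eqref{E:d} are sums of those coming from adjacent pairs.

If $K_S$ is \'etale, then $W(R)$ is uniquely divisible by the order of
$\coker w$. Hence $\Hom(\Lambda,W(R))=\Hom(L^\vee/M,W(R))$. So $a_{ij}$ is
determined by $t$. It exists if and only if $(1+tz)^{\pa{u}{v_i-v_j}}=1$ for
all $u\in M$, and it is trivial if and only if this holds for all
$u\in L^\vee$. Again we get $\al{d(m)}$.

In the remaining case, choose a residue field $k$ of $S$ and a nonzero
homomorphism $\xi\colon\coker w\to k$. Over $k[\epsilon]$, let
$c_i=1+\epsilon\xi z$ on one component of $V(m)$, and $c_i=1$ on the others.
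Then $t=0$, $a_{ij}=c_i/c_j$ is a nontrivial element.
\end{proof}

\subsection{Cocycles}
We now work with $[\tilde X/\tilde A]$. Put
$$F_\sigma=\Hom\big(\tilde\Lambda,1+J[M\cap\sigma^\vee]\big),\qquad
\bF=\prod_{\sigma\in\Sigma}F_\sigma.$$
Thus $F_\sigma$ is the group of invariant maps $\tilde X_{\sigma,R}\to\tilde A$
which are trivial modulo $J$. A {\em cocycle} is a family
$\zeta=(\phi_\sigma,a_{\sigma\tau})_{\sigma,\tau\in\Sigma}$, where
$\phi_\sigma\in\bE(\tilde L^\vee)$ preserves $R[\sigma^\vee\cap\tilde L^\vee]$,
$a_{\sigma\tau}\in F_{\sigma\cap\tau}$, and
\begin{equation}\label{E:cocycle}
a_{\sigma\tau}a_{\tau\upsilon}=a_{\sigma\upsilon},\qquad
\phi_\sigma(u)=a_{\sigma\tau}(w(u))\,\phi_\tau(u).
\end{equation}
All the $\phi_\sigma^*$ have the same restriction $\zeta^*$ to $R[M]$, and
$\zeta^*$ acts on $\bF$. Cocycles are composed, and acted on by $b\in\bF$,
according to the rules
$$\zeta\circ\zeta'=\big(\phi_\sigma\circ\phi'_\sigma,\
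\zeta'^*(a_{\sigma\tau})a'_{\sigma\tau}\big),\qquad
b\cdot\zeta=\big((b_\sigma w)\phi_\sigma,\ b_\sigma a_{\sigma\tau}b_\tau^{-1}\big),$$
where $(b_\sigma w)\phi_\sigma$ is the map
$u\mapsto b_\sigma(w(u))\phi_\sigma(u)$. We have
\begin{equation}\label{E:gauge}
(b\cdot\zeta)\circ(b'\cdot\zeta')=(\zeta'^*(b)\,b')\cdot(\zeta\circ\zeta').
\end{equation}
A cocycle glues to an automorphism $f_\zeta$ of $\X_R$. We have
$f_{\zeta\circ\zeta'}\cong f_\zeta\circ f_{\zeta'}$ and
$f_{b\cdot\zeta}\cong f_\zeta$.

\begin{lem}\label{L:cech}
Every automorphism $f$ of $\X_R$ that is isomorphic to the identity modulo $J$
is isomorphic to some $f_\zeta$.
\end{lem}

\begin{proof}
Fix an isomorphism with the identity modulo $J$. The automorphism $f$
preserves each open substack $[\tilde X_\sigma/\tilde A]_R$. The torsors
$f^*\tilde X$ and $\tilde X$ are tuples of line bundles, and they are
identified modulo $J$. The identification lifts over
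$[\tilde X_\sigma/\tilde A]_R$, because taking global sections of
quasi-coherent sheaves is exact there. This gives an equivariant automorphism
$\phi_\sigma$ of $\tilde X_{\sigma,R}$ which is trivial modulo $J$.
Equivariance means that $\phi_\sigma\in\bE(\tilde L^\vee)$. On overlaps the
lifts differ by elements $a_{\sigma\tau}\in F_{\sigma\cap\tau}$ satisfying
\eqref{E:cocycle}.
\end{proof}

A cocycle, or an element of $\bF$, has {\em type} $m$ if all its components
take values in $W_m$. Let $\bF_m\subseteq\bF$ be the subgroup of elements of
type $m$.

\begin{prop}\label{P:cocycles}
Cocycles have the following properties.
\begin{itemize}
\item[($i$)] Every cocycle $\zeta$ is uniquely a finite ordered composite of
cocycles $\zeta_m$ of type $m$.
\item[($ii$)] If $\zeta'\in\bF\cdot\zeta$, then $\zeta'_m\in\bF_m\cdot\zeta_m$
for every $m$.
\item[($iii$)] For $m\neq0$, each $\bF_m$-orbit of cocycles of type $m$
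contains the cocycle $\zeta(\omega)=(\phi_{i(\sigma)},a_{i(\sigma)i(\tau)})$
for exactly one $\omega\in U_m(R)$ that is trivial modulo $J$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of ($i$)]
Let $P=\tilde L^\vee\oplus\bigoplus_{\sigma\neq0}\tilde\Lambda e_\sigma$, and
put $e_\sigma=0$ for the zero cone. The formulas
$$\phi_\sigma(u)=\psi(u+w(u)e_\sigma),\qquad
a_{\sigma\tau}(\lambda)=\psi(\lambda e_\sigma-\lambda e_\tau)$$
identify elements $\psi\in\bE(P)$ with solutions of \eqref{E:cocycle} having
values in $1+J[M]$, compatibly with composition. Such a solution is a cocycle
if and only if $\psi^*$ preserves the algebras of all the monoids
$$\{u+w(u)e_\sigma:u\in\sigma^\vee\cap\tilde L^\vee\}\quad\text{and}\quad
\big(M\cap(\sigma\cap\tau)^\vee\big)\oplus\tilde\Lambda(e_\sigma-e_\tau).$$
Now apply Lemma \ref{L:factor}.

\medskip
\noindent{\em Proof of} ($ii$). Let $\zeta'=b\cdot\zeta$. Consider elements
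$b_m\in\bF_m$, almost all trivial. By \eqref{E:gauge}, the ordered composite
of the $b_m\cdot\zeta_m$ is $c\cdot\zeta$, where
$$c=\prod_m\zeta_{>m}^*(b_m)$$
and $\zeta_{>m}$ is the composite of the factors following $\zeta_m$. We can
solve $c=b$ by successive approximation. Suppose that $c\equiv b$ modulo
$J^k$. Split $b/c$ modulo $J^{k+1}$ according to types, lift each part to an
element of $\bF_m$ that is trivial modulo $J^k$, and multiply $b_m$ by this
lift. Since $\zeta^*_{>m}$ acts trivially on $J^k[M]/J^{k+1}[M]$, we now have
$c\equiv b$ modulo $J^{k+1}$. Once $c=b$, the uniqueness in ($i$) gives
$\zeta'_m=b_m\cdot\zeta_m$.

\medskip
\noindent{\em Proof of} ($iii$). Let $\zeta$ have type $m$. By Lemma
\ref{L:ray}, for $i\in V(m)$ we have
$\phi_{\rho_i}(u)=(1+t_iz)^{\pa{u}{v_i}}$, with $t_i=0$ if
$\pa{m}{v_i}\leq-2$. In all cases $\phi_{\rho_i}(m)=(1+t_iz)^{-1}$. Since
$w(m)=0$, the $t_i$ have a common value $t$.

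If $\sigma$ contains some $i\in V(m)$, then $F_\sigma$ and $F_{\rho_i}$ have no
nontrivial elements of type $m$. In particular $a_{\sigma\rho_i}=1$. It
follows that $\omega=(t,a_{\rho_i\rho_j})$ belongs to $U_m(R)$ and depends
only on the orbit of $\zeta$. For the other cones $\sigma$ put
$b_\sigma=a_{\sigma\rho_{i_0}}^{-1}$, which lies in $F_\sigma$ because
$m\in\sigma^\vee$. Take the remaining $b_\sigma$ to be trivial. Then
$b\cdot\zeta=\zeta(\omega)$. Finally, the element of $U_m(R)$ attached to
$\zeta(\omega)$ is $\omega$ itself, which gives uniqueness.
\end{proof}

\section{Structure of $\AUT\X$}\label{S:Structure}

\subsection{The general case}
Let $\UU={\prod}'_{m\in\EE}U_m$. For $\omega\in\UU(R)$, let $f_\omega$ and
$\zeta(\omega)$ denote the ordered composites of the $f_{\omega_m}$ and of the
$\zeta(\omega_m)$. The morphism in Theorem \ref{T:main} is
$(g,\omega)\mapsto\Phi(g)\circ f_\omega$.

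\begin{proof}[Proof of Theorem \ref{T:main}]
Order the types so that $0$ comes first, then the $m$ with $|V(m)|=1$, and
then $\EE$ in its given order. Both sides are stacks, so it suffices to show
that the morphism is locally essentially surjective and fully faithful.

\medskip
\noindent{\em Surjectivity.} By Proposition \ref{P:reduced} and Lemma
\ref{L:cech}, we need only consider an automorphism $f_\zeta$. Factor $\zeta$
as in Proposition \ref{P:cocycles}.

The factor $\zeta_0$ has constant components. Up to $\bF_0$, it is the
translation by a point of the torus of $\tilde X$. The group
$\Gm^n\times\tilde A$ surjects onto this torus, because
$\tilde L^\vee\to\bbZ^n\oplus\tilde\Lambda$ is injective. So $f_{\zeta_0}$
comes locally from the diagonal torus $\Gm^n\subseteq G$.

If $V(m)=\{i\}$, then by Proposition \ref{P:cocycles}($iii$) either
$f_{\zeta_m}$ is trivial, or $\pa{m}{v_i}=-1$ and $f_{\zeta_m}$ is induced by
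the element $x_i\mapsto x_i+tx_i\chi^m$ of $G(R)$, with $t\in J$. The
remaining factors give $f_\omega$ for some $\omega\in\UU(R)$.

\medskip
\noindent{\em Full faithfulness.} By Proposition \ref{P:ff}, and because $\UU$
is a sheaf, it is enough to prove the following: if
$\Phi(g)\circ f_\omega\cong f_{\omega'}$ with $g\in G(R)$, then
$\omega=\omega'$.

Choose a nilpotent ideal $J$ modulo which $\omega$ and $\omega'$ are trivial.
By Proposition \ref{P:ff}, the reduction of $g$ lies in $\partial D(R/J)$. So
$g=sg_1$ with $s\in\Gm^n(R)$ and $g_1\in\bE(\bbZ^n)$. The automorphism $g_1^*$
preserves $C_R$, and hence each localization $C_R[x_j^{-1}:j\neq i]$. By Lemma
\ref{L:factor}, so do its factors. By Lemma \ref{L:ray}, the factor of type
$m$ fixes all $x_j$ with $j\neq i$, for every $i\in V(m)$. It is therefore
trivial if $m\in\EE$. Composing with $\tilde L^\vee\to\bbZ^n$, we see that
$\Phi(g_1)\cong f_\eta$ for a cocycle $\eta$ with no factors of type in $\EE$.

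Write $\eta\circ\zeta(\omega)=(\phi_\sigma,a_{\sigma\tau})$ and
$\zeta(\omega')=(\phi'_\sigma,a'_{\sigma\tau})$, and regard $s$ as a
homomorphism $\tilde L^\vee\to R^\times$. The given isomorphism consists of
invariant maps $b_\sigma\colon\tilde X_{\sigma,R}\to\tilde A$ with
$$\phi'_\sigma=(b_\sigma w)\,s\,\phi_\sigma,\qquad
a'_{\sigma\tau}=b_\sigma a_{\sigma\tau}b_\tau^{-1}.$$
Modulo $J$ the $b_\sigma$ glue to an invariant map on $\tilde X$, which is
constant because $C_0=\bbZ$. Lift this constant to $c\in\tilde A(R)$. Then
$b/c\in\bF$, and $s'=(cw)s$ is trivial modulo $J$, so it is a cocycle of type
$0$. We obtain
$$\zeta(\omega')=(b/c)\cdot\big(s'\circ\eta\circ\zeta(\omega)\big).$$
By our choice of order, the factor of type $m\in\EE$ of
$s'\circ\eta\circ\zeta(\omega)$ is $\zeta(\omega_m)$. Parts ($ii$) and ($iii$)
of Proposition \ref{P:cocycles} now give $\omega_m=\omega'_m$.
\end{proof}

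\begin{proof}[Proof of Theorem \ref{T:criterion}]
Condition ($a$) is sufficient by Proposition \ref{P:etale}. Suppose that it
fails. Then $C_0=\bbZ$ is necessary by Proposition \ref{P:ff}. Given this,
Theorem \ref{T:main} shows that $\Phi$ is an equivalence over $S$ if and only
if all $U_m$, $m\in\EE$, are trivial over $S$. By Proposition \ref{P:U}, this
is condition ($b$).
\end{proof}

\subsection{The complete case}
From now until the end of this section, $\X$ is complete. The good quotient
$\bar X$ of $X_\bbC$ is a normal complete variety with a dense torus orbit, so
it is toric.

\begin{lem}\label{L:connected}
We have $C_0=\bbZ$, and $V(m)$ is connected for every nonzero $m\in M$.
\end{lem}

\begin{proof}
We have $H^q(X_\bbC,\OO)^A=H^q(\bar X,\OO)$. This is $\bbC$ for $q=0$, and it
vanishes for $q=1$ \cite[Theorem 9.2.3]{CLS}. By \cite[Theorem 9.1.3]{CLS},
the weight $m$ part of $H^1(X_\bbC,\OO)$ is the reduced cohomology
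$\tilde H^0$ of
$\bigcup_\sigma\operatorname{Conv}(v_i:i\in\sigma,\ i\in V(m))$. The
components of this space correspond to those of $V(m)$.
\end{proof}

The invariance of $Z$ in the next lemma is known in characteristic zero; see
\cite{Cox,Sw}. We include a proof.

\begin{lem}\label{L:G}
The sheaf $G$ is a smooth group scheme over $\bbZ$. It is a disjoint union of
translates of the affine group scheme $G^0$ of degree preserving automorphisms
of $C$.
\end{lem}

\begin{proof}
Since $C_0=\bbZ$, every $C_\gamma$ has finite rank. So $G^0$ is the principal
open subscheme of the affine space $\prod_iC_{\deg x_i}$ on which the induced
endomorphisms of the modules $C_{\deg x_i}$ are invertible. It is smooth, with
connected fibers. The monomials of degree $\deg x_i$ are $x_i$ itself and
certain monomials $\mu$ not involving $x_i$. Thus the Lie algebra of a
geometric fiber is spanned by those of $\Gm^n$ and of the root subgroups
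$x_i\mapsto x_i+t\mu$. These subgroups therefore generate the fiber.

We claim that the root subgroups preserve $Z$. A point lies in $Z$ if and only
if the indices of its vanishing coordinates lie in a common cone. Let $y\in Z$
satisfy $\mu(y)\neq0$, and let $y(s)$ be obtained from $y$ by replacing the
$i$th coordinate with $s$. We must show that $y(0)\in Z$. This is a
combinatorial statement, so we may work over $\bbC$.

The map $[Z/D]_\bbC\to\bar X$ is a good moduli space morphism, hence
universally closed \cite[Theorem 4.16]{Al}. By the valuative criterion, there
are a valuation ring $O$ dominating $\bbC[[s]]$ and an element
$\delta\in D(\operatorname{Frac}O)$ with $\delta y(s)\in Z(O)$. Put
$\gamma=\deg x_i$. Evaluating $\mu$ shows that $\gamma(\delta)\in O$. Hence
the $i$th coordinate $\gamma(\delta)s$ lies in the maximal ideal. So the
reduction of $\delta y(s)$ is a point of $Z$ whose vanishing coordinates
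include those of $y(0)$. This proves the claim. Consequently $G^0$ is the
kernel of $G\to\Aut D$.

Let $(g,\theta)\in G(k)$ for a field $k$. Then $g$ preserves the ideal
$(x_1,\dots,x_n)=\bigoplus_{\gamma\neq0}C_{k,\gamma}$. The action on the
cotangent space at the origin shows that $\theta$ permutes the degrees of the
$x_i$, counted with multiplicity. So $(g,\theta)\in G^0(k)\cdot(\kappa,\theta)$
for a permutation $\kappa$ of the coordinates. This permutation preserves
$Z_k$, hence $Z$. Thus every $\theta$ that occurs over some field occurs over
$\bbZ$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:complete}]
The decomposition follows from Theorem \ref{T:main}, Proposition \ref{P:U} and
Lemma \ref{L:connected}. The product is finite because $C_0=\bbZ$ makes the
polyhedron $\{m:\pa{m}{v_i}\geq-1\text{ for all }i\}$ bounded.

The vertices of a polytope lying in an open half-space span a connected
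subgraph of its edge graph. Apply this to cross sections of the cones. It
follows that $V(m)$ stays connected if we join $i$ and $j$ only when $v_i$ and
$v_j$ span a two-dimensional cone of $\Sigma$. So $d(m)$ is the greatest
common divisor of the lattice lengths $\ell$ of the corresponding vectors
$v_j-v_i$. In particular it is positive. As $\pa{m}{v_i}=\pa{m}{v_j}=-1$, the
vectors $v_i$ and $(v_j-v_i)/\ell$ form a basis of the lattice points in their
span. So $\ell$ is the multiplicity of the cone.

By Lemma \ref{L:G}, the stack $\G$ is smooth over $\bbZ$. The reduction of
$\al{d}$ is $\Spec\bbZ$, so $\G$ is the reduction of $\AUT\X$.

It remains to give a crossed module. Let $G'$ be the sheaf of compatible pairs
of automorphisms of $X'$ and $A'$. The morphism $[G'/A']\to\AUT\X$ is fully
faithful, by the argument of Proposition \ref{P:ff} applied to the pullback to
$Z$ of a map $X'\to A'$. Apply Theorem \ref{T:main} to the presentation
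$[X'/A']$. All the $a_{ij}$ are trivial, so every $f_\omega$ is induced by an
equivariant automorphism of $X'$. Hence $[G'/A']\cong\AUT\X$. The composition
map $(G/Q)\times\UU\to G'$ is a morphism of $A'$-torsors over this stack, so
it is an isomorphism. Finally, $G/Q$ is a scheme, because the diagonalizable
group $Q\subseteq\Gm^n$ acts freely on each affine component of $G$. Thus
$[A'\to G']$ is a crossed module in schemes.
\end{proof}

\section{Some examples}\label{S:Examples}

\begin{ex}{\em Weighted projective stacks.}
Here $X=Z=\bbA^{r+1}-\{0\}$ is smooth and $D=\Gm$. The weights are positive,
so $\theta$ is always trivial, and $G=G_{n_0,\dots,n_r}$. Theorem
\ref{T:complete} becomes \cite[Theorem 1.1]{No}. More generally, $\Phi$ is an
equivalence over $\bbZ$ for every smooth complete toric stack, including at
the primes where the stabilizers are not reduced.
\end{ex}

\begin{ex}{\em Weighted projective spaces.}
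Let $\X=\bbP(n_0,\dots,n_r)$ be the coarse space, with $r\geq2$ and any $r$ of
the weights coprime. The cone spanned by $v_i$ and $v_j$ has multiplicity
$d_{ij}=\gcd(n_l:l\neq i,j)$. For distinct $i,j,l$ we have
$\gcd(d_{ij},d_{il})=1$, so only those $m$ with $|V(m)|=2$ contribute. Let
$k_{ij}$ be the number of monomials of degree $n_i+n_j$ in the variables other
than $x_i$ and $x_j$. Then, as schemes over $\bbZ$,
$$\Aut\bbP(n_0,\dots,n_r)\cong(G_{n_0,\dots,n_r}/\Gm)\times
\prod_{i<j}\al{d_{ij}}^{\,k_{ij}}.$$
The first factor is the automorphism group of the weighted projective stack.

For $\bbP(1,1,2)$ the extra factor is $\al{2}$. On the cone $y_0y_1=y_2^2$ in
$\bbP^3$ it acts by $y_2\mapsto y_2+ty_3$, where $2t=t^2=0$. This integrates
the vector field of \cite[Remark 1.3]{MS}. For $\bbP(1,2,3)$ the extra factor
is $\al{2}\times\al{3}$. Every $\al{d}$ with $d\geq2$ occurs, namely for
$\bbP(1,d-1,d)$.
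\end{ex}

\begin{ex}{\em Failure in characteristic zero.}
Let $\Sigma$ consist of the zero cone and the three coordinate rays in
$\bbZ^3$, and let $\Lambda=\bbZ^3/\bbZ(1,1,-1)$. Then $\X$ is the projective
line with a doubled point. The only element of $\EE$ is $m=(-1,-1,1)$, and
$d(m)=0$. So $\AUT\X\cong\G\times\al{0}$. The formal additive group moves the
doubled point infinitesimally, and $\Phi$ is not an equivalence over any
nonempty base.
\end{ex}

\section{Group actions on toric stacks}\label{S:Actions}

By \cite[Theorem 5.3]{No}, weak morphisms between the group stacks of two
crossed modules are classified by butterflies. So the actions of a group stack
on a complete toric stack, over any base, are classified by butterflies into
$[A'\to G']$. For reduced groups the Cox crossed module is enough, and
completeness is not needed.

\begin{thm}\label{T:lift}
Suppose that $H^0(\X,\OO)=\bbZ$, and let $H$ be a group scheme over $S$ acting
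on $\X_S$.
\begin{itemize}
\item[($i$)] If the scheme $H$ is reduced, then the action is given by an
extension $1\to D_S\to E\to H\to1$ and a homomorphism $E\to G_S$ extending
$\partial$.
\item[($ii$)] Suppose that $S$ is the spectrum of a field, $H$ is smooth and
connected, $\Pic H=0$, and $D$ is a torus. Then the action lifts to a
homomorphism $H\to G_S$, and hence to an action on $\bbA^n_S$.
\end{itemize}
\end{thm}

\begin{proof}
The sheaf $\UU$ has no nontrivial points over a reduced scheme. By Theorem
\ref{T:main}, the morphism $H\to\AUT\X_S$ therefore lands in the full subgroup
stack $\G_S$. The corresponding butterfly gives ($i$).

For ($ii$) we use the classical argument for linearizing line bundles; compare
\cite{Br}. The extension is central because $H$ is connected. Since $\Pic H=0$,
the $D$-torsor $E\to H$ has a section, which we normalize to preserve the
identity. Its failure to be a homomorphism is a map $c\colon H\times H\to D$.
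By Rosenlicht's lemma \cite[Lemme 6.5]{Sa}, a unit on a product of two
geometrically integral varieties is a product of units on the factors. As $c$
is trivial on $H\times1$ and on $1\times H$, it is trivial. So the extension
splits.
\end{proof}

For weighted projective stacks, part ($ii$) gives \cite[Theorems 1.2 and
9.1]{No} without the assumption that $H$ is reductive in positive
characteristic. Reducedness cannot be dropped from ($i$), as the action of
$\alpha_2$ on $\bbP(1,1,2)$ in characteristic $2$ shows.

\end{document}
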